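\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ap}{\mathrm{ap}}

\title{On the maximal ideals of infinite Ariki--Koike algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the maximal two-sided ideals of the infinite Ariki--Koike algebras at a root of unity $q\neq1$, in every level and every characteristic. This extends results of Baranov--Kleshchev and Coulembier in type $A$. In characteristic $0$, the ideals are indexed by Coxeter elements of the affine symmetric group. In characteristic $p$, further ideals appear, indexed by the integers with exactly one non-zero $p$-adic digit, and there is one more family when $q=-1$.
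\end{abstract}

\section{Introduction}

Let $\F$ be an algebraically closed field of characteristic $p\geq0$ and let $A_1\subset A_2\subset\cdots$ be a tower of finite-dimensional $\F$-algebras. Zalesskii \cite{Za} showed that the maximal two-sided ideals of $\bigcup A_n$ correspond to the minimal \emph{inductive systems} of simple modules. To find them is to find the modules that cannot be avoided when a large simple module is restricted down the tower.

For the symmetric groups, there are two maximal ideals if $p=0$, by Formanek and Lawrence \cite{FL}, and $p-1$ if $p>2$, by Baranov and Kleshchev \cite{BaK}. The case $p=2$ stayed open for thirty years, until Coulembier \cite{Co} proved that there are two. He also considered the Hecke algebras of type $A$ with a parameter $q$ of order $e$. He found $e-1$ maximal ideals if $e>2$, and one if $e=2$ and $p=0$. We know of no earlier classification for $e=2$ and $p>2$, nor for type $B$ or any higher level at a root of unity.

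In this paper, we solve the problem for all Ariki--Koike algebras with non-zero parameters and with $q$ of finite order $e\geq2$. One reduces at once to the algebra $H_\infty^\Lambda$ in which $q^i$ is a parameter of multiplicity $\Lambda_i$, for $i\in\Z/e\Z$. Put
$$\cD=\{1\}\ \text{ if }p=0,\qquad \cD=\{dp^r\mid 0<d<p,\ r\geq0\}\ \text{ if }p>0 .$$
We prove that the maximal ideals of $H_\infty^\Lambda$ are indexed by
\begin{itemize}
\item the pairs $(S,a)$, where $\emptyset\neq S\subsetneq\Z/e\Z$ and $a\in\cD$, such that $a\leq\Lambda_i$ whenever $i\in S$ and $i+1\notin S$;
\item in addition, if $e=2$ and $p>0$, the residues $i$ with $\Lambda_i>0$.
\end{itemize}
The subsets $S$ encode the Coxeter elements of the affine symmetric group. These elements play a similar part in the work of Lam and Pylyavskyy \cite{LP} on infinite reduced words. The ideals with $a>1$ exist neither in level one nor in characteristic $0$.

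The proof labels the simple modules by aperiodic multisegments, using residue sequences with a triangularity property. We then pass to a Schur algebra, where periodic multisegments are also available. There, one can delete columns and periods from a multisegment without leaving an inductive system. As in \cite{BaK}, the sign twist gives a further reduction. The remaining modules are controlled by the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM1,KM2}.

The paper has four more sections. Section 2 recalls the background. Section 3 proves the two deletion rules. Section 4 constructs the inductive systems and contains the main theorem. Section 5 treats the Hecke algebras of types $A$ and $B$.

\section{Preliminaries}

We fix $q\in\F^\times$ of order $e\geq2$ and put $I=\Z/e\Z$. We order $\N^I$ coordinatewise and write $|\nu|=\sum\nu_i$. For $S\subset I$, let $1_S\in\N^I$ be the indicator function, and let $\delta=1_I$. The dominance order on partitions is $\trianglelefteq$.

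\subsection{Ariki--Koike algebras and characters}

The affine Hecke algebra $H_n$ has generators $T_1,\dots,T_{n-1}$ and commuting generators $X_1^{\pm1},\dots,X_n^{\pm1}$. They satisfy the braid relations and
$$(T_r-q)(T_r+1)=0,\qquad T_rX_rT_r=qX_{r+1},\qquad T_rX_s=X_sT_r\quad(s\neq r,r+1).$$
The Ariki--Koike algebra with parameters $Q_1,\dots,Q_\ell\in\F^\times$ is the quotient by $\prod_j(X_1-Q_j)$. For $0\neq\Lambda\in\N^I$, let $H_n^\Lambda$ be the quotient by $\prod_i(X_1-q^i)^{\Lambda_i}$. We have $H_n^\Lambda\subset H_{n+1}^\Lambda$, and $H_\infty^\Lambda$ denotes the union.

Modules are finite-dimensional. Until Section 5, the eigenvalues of the $X_r$ are powers of $q$. For $w\in I^n$, let $M[w]$ be the generalized eigenspace of $(X_1,\dots,X_n)$ for $(q^{w_1},\dots,q^{w_n})$. If it is non-zero, $w$ is a \emph{word} of $M$. We put $\ch M=\sum\dim M[w]\,w$. The \emph{content} of a word is the element of $\N^I$ which counts its letters. We write $M\times N$ for the induction product. The following facts are standard.

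\begin{enumerate}
\item[(H1)] $\ch(M\times N)$ is the shuffle product of $\ch M$ and $\ch N$. The characters of the simple modules are linearly independent (for any $q\neq1$). They satisfy the Serre relations, so $E_{w_1}\cdots E_{w_n}\mapsto\dim M[w]$ is a linear form on $U(\mathfrak n)$, where $\mathfrak n$ is the positive part of $\widehat{\mathfrak{sl}}_e$ \cite{Gr,GV}.
\item[(H2)] A simple module $L$ is an $H_n^\Lambda$-module if and only if, for all $i$, no word of $L$ begins with $\Lambda_i+1$ letters $i$. If some word of $L$ begins with $i$ and none with $ii$, then the generalized $q^i$-eigenspace of $X_1$ is a simple module for the copy of $H_{n-1}$ on the last $n-1$ strands \cite{Gr,GV,LV}.
\item[(H3)] Each simple $H_n^\Lambda$-module is a composition factor of a Specht module. Specht modules are indexed by $|\Lambda|$-multipartitions, and their characters are the sums of the residue sequences of the standard tableaux \cite{DJM}.
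\item[(H4)] $H_n^\Lambda$ is isomorphic to a cyclotomic KLR algebra, compatibly with the spaces $M[w]$ and with restriction. The polynomials $Q_{ij}(u,v)$ of this KLR algebra depend only on $u-v$ \cite{BK}.
\end{enumerate}

The automorphism $T_r\mapsto-qT_r^{-1}$, $X_r\mapsto X_r^{-1}$ defines the \emph{twist} $M\mapsto M^\#$. It negates the letters of all words and commutes with induction and restriction.

\subsection{Inductive systems}

We say that a simple $H_m$-module \emph{occurs in} an $H_n$-module, $n\geq m$, if it is a composition factor of its restriction.

\begin{df}
An \emph{inductive system} for $H^\Lambda_\infty$ is a union $\Phi=\bigsqcup_{n\geq1}\Phi_n$ of non-empty sets of isomorphism classes of simple $H_n^\Lambda$-modules, such that $\Phi_n$ consists of the simple $H_n$-modules which occur in some member of $\Phi_{n+1}$.
\end{df}

A proper ideal $J$ gives the system $\Phi(J)$ of the simple modules of the algebras $H_n^\Lambda/(J\cap H_n^\Lambda)$. A system $\Phi$ gives the ideal $J(\Phi)$ with
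\begin{equation}\label{ideal}
J(\Phi)\cap H_m^\Lambda=\bigcap_{n\geq m}\ \bigcap_{L\in\Phi_n}\operatorname{Ann}_{H_m^\Lambda}(L).
\end{equation}
Both maps reverse inclusions, $\Phi(J(\Phi))=\Phi$, and $J\subset J(\Phi(J))$. Hence they are inverse bijections between maximal ideals and minimal systems (see \cite{Za,BaK}).

Since the sets $\Phi_n$ are finite, every system contains a minimal one. For the same reason, if $F\subset\Phi$ is infinite, the modules which occur in infinitely many members of $F$ form a subsystem. So \emph{a minimal system is generated by each of its infinite subsets $F$}: it is the set of modules which occur in members of $F$.

\subsection{Multisegments and residue sequences}

The \emph{segment} $[i;l]$ is the word $(i,i+1,\dots,i+l-1)$. The same symbol denotes the one-dimensional module with this word, on which $T_r=q$. A \emph{multisegment} $\m$ is a finite formal sum of segments, and $|\m|$ is its total length. Let $M(\m)$ be the induction product of its segments, in some order.

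For $j\geq1$, let $\nu^j(\m)_i$ be the number of segments of $\m$ which start at $i$ and have length at least $j$. The non-zero vectors $\nu^j(\m)\in\N^I$ are the \emph{columns} of $\m$. Their number is the greatest length of a segment. We put $\nu(\m)=\nu^1(\m)$ and
$$\mu(\m)=(|\nu^1(\m)|,|\nu^2(\m)|,\dots).$$
We write $\m<\m'$ if $|\m|=|\m'|$, $\mu(\m')\vartriangleleft\mu(\m)$ and $\nu(\m')\leq\nu(\m)$. This partial order is compatible with sums.

For $\nu\in\N^I$, put $\nu[l]=\sum_i\nu_i[i;l]$. A \emph{period} is a multisegment $\delta[l]$, and $\m$ is \emph{aperiodic} if it contains no period. Each $\m$ is uniquely the sum of an aperiodic multisegment $\m_\ap$ and of periods.

\begin{enumerate}
\item[(H5)] The number of simple $H_n$-modules is the number of aperiodic multisegments of size $n$ \cite[Theorem B]{AM}.
\end{enumerate}

Given a word $w$, read its letters from left to right. Append each letter $i$ to a longest current segment ending in $i-1$, and start a new segment if there is none. Let $g(w)$ be the resulting multisegment. It does not change when we exchange two consecutive letters $i,j$ with $j\neq i\pm1$.

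The next lemma is the multisegment form of the triangularity of monomials. Such constructions are due to Ringel \cite{Ri} and Deng--Du \cite{DD} for cyclic quivers, to Lascoux, Leclerc and Thibon \cite{LLT} for partitions, and to Jacon \cite[\S4]{Ja} for multipartitions.

\begin{lmm}\label{greedy}
\emph{(i)} If $w$ is a word of $M(\m)$, then $\mu(\m)\trianglerighteq\mu(g(w))$.

\emph{(ii)} Every aperiodic multisegment is of the form $g(w)$.
\end{lmm}
\begin{proof}
(i) Consider any way of distributing the letters of $w$ into segments. Let $c_t(i)$ be the number of letters $i$ read so far which have position at least $t$ in their segment. Then $c_t(i-1)-c_{t+1}(i)$ counts the current segments of length at least $t$ ending in $i-1$. Reading $i$ increases $c_1(i)$ by one and replaces $c_{t+1}(i)$ by at most $\min\{c_{t+1}(i)+1,c_t(i-1)\}$. The rule defining $g(w)$ attains this bound, so by induction it maximizes every $c_t(i)$. At the end, $\sum_ic_t(i)=\sum_{j\geq t}\mu_j$, and (i) follows.

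(ii) Choose $i$ such that a longest segment of $\m$ ends in $i$ and no longest segment ends in $i-1$. Let $l$ be the greatest length of a segment ending in $i-1$, or $0$ if there is none. Remove the last letter of each segment which ends in $i$ and is longer than $l$. The result $\m'$ is aperiodic. Indeed, no segment of $\m'$ longer than $l$ ends in $i$, and in lengths at most $l$ no new last letter appears. By induction $\m'=g(w')$, and then $\m=g(w'i\cdots i)$.
\end{proof}

\section{Schur algebras and multisegments}

\subsection{Simple modules}

Fix an arbitrary bound $n_0$ for all degrees in this section, and choose $\Omega\in\N^I$ with all coordinates sufficiently large. On $M(\m)$, the element $X_1$ is killed by $\prod_i(X_1-q^i)^{\nu(\m)_i}$. So the $M(\m)$ are modules over $H=H_n^\Omega$.

For a composition $\mu$ of $n$, let $y_\mu=\sum_{w\in\Sy_\mu}(-q)^{-\ell(w)}T_w$, and put
$$\cS_n=\End_H\Big(\bigoplus_\mu y_\mu H\Big).$$
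After rescaling the $T_r$ by $-q^{-1}$, this is an idempotent truncation of the cyclotomic $q$-Schur algebra of \cite{DJM}. That algebra is cellular and its construction commutes with base change. Hence the Grothendieck group $K_n$ of $\cS_n$ is spanned by the truncated Weyl modules.

An $\cS_n$-module is a direct sum $Y=\bigoplus_\mu Y_\mu$, and $Y_{(1^n)}$ is an $H$-module. Since $y_\mu H$ depends, up to isomorphism, only on the multiset of parts of $\mu$, so does $\dim Y_\mu$.

The algebra $H$ is free over the finite Hecke algebra of $\Sy_\mu$. Therefore each map $y_\mu H\to y_\kappa H$ is left multiplication by an element of $H$. So every $H$-module $M$ gives an $\cS_n$-module
$$M^\natural=\bigoplus_\mu y_\mu M .$$
The functor $\natural$ preserves injections and surjections, but it need not be exact. The component $M$ generates $M^\natural$ and meets every non-zero submodule. Hence $M^\natural$ is simple if $M$ is.

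The $\Sy_\mu$-invariant polynomials in the $X_r$ act on $Y_\mu$. Their generalized eigenspaces are indexed by sequences $(d^1,\dots,d^s)$ in $\N^I$ with $|d^j|=\mu_j$. The sequences which appear are the \emph{weights} of $Y$, and $\mu$ is their \emph{shape}. We encode a weight as the series $\sum_{j_1<\dots<j_s}x_{j_1}^{d^1}\cdots x_{j_s}^{d^s}$, where $x_j^d=\prod_ix_{j,i}^{d_i}$. Let $\ch Y$ be the sum of the weights of $Y$, with multiplicities.

\begin{lmm}\label{product}
If $M$, $N$ and $M\times N$ factor through the cyclotomic quotients, there are isomorphisms
$$y_\mu(M\times N)\cong\bigoplus_{\alpha+\beta=\mu}y_\alpha M\otimes y_\beta N,$$
natural in $M$ and $N$, where $\alpha$ and $\beta$ may have zero parts. Moreover, $\ch(M\times N)^\natural=\ch M^\natural\cdot\ch N^\natural$.
\end{lmm}
\begin{proof}
Restrict $M\times N$ to the affine parabolic subalgebra of type $\mu$. The layers of the Mackey filtration are indexed by the pairs $(\alpha,\beta)$, and the filtration splits naturally over the finite Hecke algebra of $\Sy_\mu$. So it induces a filtration of $y_\mu(M\times N)$ whose quotients are the images of $y_\mu$ on the layers. Such an image is isomorphic to $y_\alpha M\otimes y_\beta N$, compatibly with the $\Sy_\mu$-invariant polynomials.
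\end{proof}

A segment is killed by $y_\mu$ unless all parts of $\mu$ are $1$. So the weights of $M(\m)^\natural$ are given by the $0$--$1$ matrices with no zero column and with one row for each segment, the row sum being its length. One writes each segment into the entries $1$ of its row and takes the contents of the columns.

The shape of such a weight, once sorted, is dominated by $\mu(\m)$. If the shape is a rearrangement of $\mu(\m)$, there is exactly one matrix. Let $\hw(\m)$ be the weight of shape $\mu(\m)$. It determines $\m$, and its first entry is $\nu(\m)$. Let $Y(\m)$ be the unique composition factor of $M(\m)^\natural$ with this weight.

\begin{prp}\label{simples}
\emph{(i)} The $Y(\m)$ with $|\m|=n$ are the distinct simple $\cS_n$-modules, and
$$[M(\m)^\natural]\in[Y(\m)]+\sum_{\m'>\m}\N\,[Y(\m')].$$

\emph{(ii)} The $H$-module $Z(\m)=Y(\m)_{(1^n)}$ is non-zero if and only if $\m$ is aperiodic. These are the distinct simple $H_n$-modules, and $Y(\m)=Z(\m)^\natural$.

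\emph{(iii)} If $g(w)=\m$, then $w$ is a word of $Z(\m)$.
\end{prp}
\begin{proof}
We first show that the classes $[M(\m)^\natural]$ span $K_n$. Consider the truncated Weyl module of a multipartition. Lift $q$ to $t\in\F[t]_{(t-q)}$ and lift the parameters to powers $t^{s_j}$. As $\Omega$ is large, we can take $0\leq s_j<e$ for the non-empty components, and arrange that each integer in $[-n,n+e]$ appears at least $n$ times among the $s_j$.

Over $\F(t)$, the $y_\mu$ are non-zero multiples of idempotents. So $\natural$ is an equivalence, and the Weyl module corresponds to a Specht module. The character of the latter is the shuffle product, over the components $\lambda$ with their charges $s$, of the Jacobi--Trudi determinants
\begin{equation}\label{JT}
\det\big(\ch[s+1-b;\lambda_a-a+b]\big)_{a,b}.
\end{equation}
Here letters lie in $\Z$, and a segment of length $0$, resp.\ of negative length, stands for $1$, resp.\ $0$. The products of segments which appear factor through the lifted cyclotomic quotient. By (H1), the class of the Weyl module over $\F(t)$ is an integral combination of classes $[M(\m)^\natural]$. By Lemma \ref{product}, the natural lattice in $M(\m)^\natural$ reduces to the corresponding module over $\F$. Reduction modulo $t-q$ proves the claim.

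The $Y(\m)$ are pairwise non-isomorphic, since $\hw(\m)$ is the only weight of $Y(\m)$ whose shape is the dominant partition among its shapes. By the claim, there are no other simple modules. If $Y(\m')$ is a factor of $M(\m)^\natural$, then $\hw(\m')$ is a weight of $M(\m)^\natural$, which gives $\m'\geq\m$. This proves (i).

By (i), $[Y(\m)]-[M(\m)^\natural]$ is a combination of the $[M(\m')^\natural]$ with $\m'>\m$. So Lemma \ref{greedy}(i) gives (iii). By Lemma \ref{greedy}(ii), $Z(\m)\neq0$ for aperiodic $\m$. The non-zero $Z(\m)$ are simple and distinct, so (H5) gives (ii).
\end{proof}

Thus $\m$ is the largest multisegment such that $Z(\m)$ is a factor of $M(\m)$. In particular, the labelling does not depend on $n_0$ or $\Omega$. Moreover, $\ch$ is injective on $K_n$, and we use it to multiply classes. We record two consequences of the triangularity.

\begin{enumerate}
\item[(Z1)] If $\m+\m'$ is aperiodic, then $Z(\m+\m')$ is a factor of $Z(\m)\times Z(\m')$.
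\item[(Z2)] If $Z(\m')$ occurs in $Z(\m)$, then $\nu(\m')\leq\nu(\m)$. Indeed, by (H1), $Z(\m')$ is a factor of some $M(\m'')$, where $\m''$ is obtained by shortening segments of $\m$.
\end{enumerate}

\subsection{Deleting columns}

Let $d\in\N^I$ with $|d|=r>0$. Left multiplication by an element of $H_{n-r}^\Omega$ which maps $y_\mu H_{n-r}^\Omega$ to $y_\kappa H_{n-r}^\Omega$ also maps $y_{(\mu,r)}H$ to $y_{(\kappa,r)}H$. It commutes with the last $r$ of the $X_j$. So the weight spaces of an $\cS_n$-module $Y$ with last entry $d$ form an $\cS_{n-r}$-module $D_dY$, and $D_d$ is exact.

For a sequence $\sigma$ in $\N^I$, let $D_\sigma$ be the composite functor which removes the suffix $\sigma$ from the weights. We write $\m'\preceq\m$ if $Y(\m')$ is a factor of some $D_\sigma Y(\m)$. This relation is transitive. Since $(D_\sigma L^\natural)_{(1^m)}$ is an $H_m$-submodule of $L$, we have:
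\begin{enumerate}
\item[(Z3)] If $\m'\preceq\m$ and both are aperiodic, then $Z(\m')$ occurs in $Z(\m)$.
\end{enumerate}
Note that the intermediate terms of a chain from $\m'$ to $\m$ may contain periods.

For a set $J$ of column indices, let $\m_J$ be the multisegment whose columns are the $\nu^j(\m)$ with $j\in J$. It is obtained by replacing each $[i;l]$ by $[i;|J\cap\{1,\dots,l\}|]$.

\begin{lmm}\label{columns}
\emph{(i)} We have $\m_J\preceq\m$.

\emph{(ii)} If $\m$ is aperiodic, there is $\m^-\preceq\m$ obtained by removing the last letter from all but one of the longest segments of $\m$.
\end{lmm}
\begin{proof}
(i) Let $\mu=\mu(\m)$, and let $\kappa$ be the partition formed by the parts with index outside $J$. Rearrange $\mu$ as $(\mu(\m_J),\kappa)$. Then $Y(\m)$ has a weight of this shape, and this weight must be of the form $(\hw(\m_J),\sigma)$. Let $Y(\m')$ be a factor of $D_\sigma Y(\m)$ with the weight $\hw(\m_J)$. Then
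$$\mu(\m')\trianglerighteq\mu(\m_J)\qquad\text{and}\qquad\mu(\m')\cup\kappa\trianglelefteq\mu(\m_J)\cup\kappa .$$
The sum of the squares of the parts is strictly increasing for dominance. Hence $\mu(\m')=\mu(\m_J)$, and $\m'=\m_J$.

(ii) Write $\mu(\m)=(\mu_1,\dots,\mu_t)$. We may assume $\mu_t>1$. Put $\mu^*=(\mu_1,\dots,\mu_{t-1},1,\mu_t-1)$. Then $y_{\mu^*}Z(\m)\supset y_{\mu(\m)} Z(\m)\neq0$. In a matrix of shape $\mu^*$, the first $t-1$ columns are forced. So $Y(\m)$ has a weight $(\hw(\m^-),d)$ with $\m^-$ as in the statement.

Let $Y(\m')$ be a factor of $D_dY(\m)$ with the weight $\hw(\m^-)$. Then $\mu(\m')$ dominates $(\mu_1,\dots,\mu_{t-1},1)$, while its partial sums are at most those of $\mu(\m)$. Hence $\mu(\m')=\mu(\m^-)$, and $\m'=\m^-$.
\end{proof}

\subsection{Deleting periods}

Over $\mathbb C$, Chari and Pressley \cite{CP} proved a factorization theorem for simple modules of quantum affine algebras at roots of unity. Proposition \ref{periods} below is a weak form of it, valid for all $p$ and $e$.

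\begin{lmm}\label{effective}
\emph{(i)} No weight of $Y(\delta[l])$ has an entry of size $1$.

\emph{(ii)} If $\m=\m_\ap+\delta[l_1]+\dots+\delta[l_s]$, the class $\xi(\m)=[Y(\m_\ap)]\prod_j[Y(\delta[l_j])]$ lies in $[Y(\m)]+\sum_{\m'>\m}\N\,[Y(\m')]$.
\end{lmm}
\begin{proof}
(i) Otherwise, after permuting the parts of the shape, $D_dY(\delta[l])\neq0$ for some $d$ of size $1$. A factor $Y(\m')$ of this module has $\nu(\m')\leq\delta$ and $|\m'|=el-1$, so $\m'$ is aperiodic. Then $Y(\delta[l])_{(1^{el})}\neq0$, contrary to Proposition \ref{simples}(ii).

(ii) The triangularity is clear, and we must show that $\xi(\m)$ is the class of a module. An exact sequence $0\to U\to V\to W\to0$ of $H$-modules gives a complex $U^\natural\to V^\natural\to W^\natural$ with homology only in the middle. This homology has no component of shape $(1,\dots,1)$.

Apply this to the successive steps of a composition series of $M(\delta[l])$. The homologies account for the factors $Y(\m')$ of $M(\delta[l])^\natural$ with $\m'$ not aperiodic. As $\nu(\m')\leq\delta$, the only such factor is $Y(\delta[l])$, with multiplicity one. So there is a three-term complex $C_l$ of subquotients of $M(\delta[l])$ such that the only homology of $C_l^\natural$ is $Y(\delta[l])$, in the middle.

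Now take the total complex of $Z(\m_\ap)\times C_{l_1}\times\dots\times C_{l_s}$ and apply $\natural$. By Lemma \ref{product} and the K\"unneth formula, the homology lies in a single degree. Its class is $\xi(\m)$.
\end{proof}

\begin{prp}\label{periods}
If $\m_\ap\neq0$, then $\m_\ap\preceq\m$.
\end{prp}
\begin{proof}
Let $n=|\m|$. For $\xi\in K_n$, let $\rho_r(\xi)$ be the part of $\ch\xi$ formed by the weights whose first $r$ entries have size $1$. We view it as a sum of tensors (word of length $r$) $\otimes$ (weight). Lemma \ref{effective}(i) shows that $\rho_r(\xi(\m))=0$ for $r>|\m_\ap|$, and that
\begin{equation}\label{top}
\rho_r(\xi(\m))=\ch Z(\m_\ap)\otimes\prod_j\ch Y(\delta[l_j])\qquad\text{for }r=|\m_\ap|.
\end{equation}
For fixed $r$, the elements (\ref{top}) are linearly independent. The $\xi(\m')$ form a basis of $K_n$, and $\ker\rho_r\subset\ker\rho_{r+1}$. It follows that the $\xi(\m')$ with $|\m'_\ap|<r$ form a basis of $\ker\rho_r$.

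By Lemma \ref{effective}(ii), the classes $[Y(\m')]$ with $|\m'_\ap|<r$ also lie in $\ker\rho_r$. Their number is the rank of this kernel, so it contains no other simple class. Hence $\rho_r([Y(\m)])\neq0$ for $r=|\m_\ap|$.

Thus $(D_\sigma Y(\m))_{(1^r)}\neq0$ for some $\sigma$ of total size $n-r$. Since $Y(\m)$ is a factor of a module of class $\xi(\m)$, formula (\ref{top}) shows that all composition factors of this $H_r$-module are $Z(\m_\ap)$.
\end{proof}

\section{Coxeter words and minimal inductive systems}

\subsection{Notation}

Let $\emptyset\neq S\subsetneq I$ and $k=|S|$. Draw an arrow $j\to j-1$ for each $j\in S$, and an arrow $j-1\to j$ for each $j\notin S$. This orients the cycle $I$ without oriented cycles. The \emph{sources} are the $i\in S$ with $i+1\notin S$. Let $c=(c_1,\dots,c_e)$ be an ordering of $I$ in which all arrows point to the right. It can be chosen to begin with any given source. Negation carries the orientation of $S$ to that of
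$$S'=\{1-j\mid j\notin S\}.$$

There is a simple module $L(c^r)$ whose words, each of multiplicity one, are obtained from $c^r$ by exchanging consecutive letters $i,j$ with $j\neq i\pm1$. For $e\geq3$ it is a homogeneous module of Kleshchev and Ram \cite{KR}. For $e=2$ it is a segment. By Lemma \ref{greedy}(ii) and Proposition \ref{simples}(iii), we have $L(c^r)=Z(g(c^r))$.

The multisegment $g(c^r)$ has $k$ segments, one starting at each element of $S$. In each copy of $c$, each segment runs from one element of $S$ to just before the next. In particular,
\begin{equation}\label{homog}
L(c^{kt})=Z(1_S[et]).
\end{equation}

Let $C$ be the cone of the $\beta\in\Z^I$ such that $\beta_i\geq\beta_j$ for all arrows $i\to j$. Note that $C\cap-C=\Z\delta$. Let $\cA_r$ be the set of simple modules of content $r\delta$ such that every prefix of every word has content in $C$. It contains $L(c^r)$, and all factors of products of such modules lie in $\bigcup\cA_r$.

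Put $c(b)=c_1^b\cdots c_e^b$, and $c(\mu)=c(\mu_1)\cdots c(\mu_s)$ for a composition $\mu$ of $r$. These are the Gelfand--Graev words of \cite{KM1}. For $L\in\cA_r$, we define
$$\gamma(L)=\sum_\mu\frac{\dim L[c(\mu)]}{(\mu_1!\cdots\mu_s!)^e}\sum_{j_1<\dots<j_s}u_{j_1}^{\mu_1}\cdots u_{j_s}^{\mu_s}.$$

\subsection{Imaginary modules}

Let $F_\lambda$ be the simple polynomial functor over $\F$ of highest weight $\lambda$, that is, the family of simple polynomial $GL_N$-modules with this highest weight. The next proposition is a version of imaginary Schur--Weyl duality \cite{KM1,KM2}. We prove it in the form that we need.

\begin{prp}\label{imaginary}
We have $\cA_r=\{L_S(\lambda)\mid\lambda\vdash r\}$, where $\gamma(L_S(\lambda))$ is the character of $F_\lambda$.
\end{prp}
\begin{proof}
\emph{Step 1: $|\cA_r|$ is at most the number of partitions of $r$.} The real root vectors of $\mathfrak n$ are of the form $E_{ab}\otimes t^s$ with $a\neq b$ in $I$. We index them so that the root is the content of a segment from $a$ to $b-1$. The root lies in $C$ if and only if $a\in S$ and $b\notin S$.

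Let $\chi$ be the form on $U(\mathfrak n)$ defined by some $L\in\cA_r$. For a real root $\beta$, it vanishes on $\mathfrak n_\beta U(\mathfrak n)$ if $\beta\notin C$. It vanishes on $U(\mathfrak n)\mathfrak n_\beta$ if $\beta\in C$, because then $r\delta-\beta\notin C$. By the PBW theorem, $\chi$ is determined by its restriction to the commutative algebra generated by the $\mathfrak n_{s\delta}$.

If $a,b$ are both in $S$ or both outside $S$, then $(E_{aa}-E_{bb})\otimes t^s$ is a bracket of two root vectors with roots outside $C$. So $\chi$ kills the ideal generated by these elements. The quotient is a polynomial ring with one generator in each degree $s\delta$. The bound now follows from (H1).

\emph{Step 2: an action of $\Sy_r$.} By (H4), we may work with graded modules over the KLR algebra $R$, whose induction product we denote by $\circ$. Let $P=L(c)^{\circ r}$. Its composition factors lie in $\cA_r$. Let $L_z=\F[z]\otimes L(c)$, where $z$ has degree $2$ and all dots act as $z$. The module $\mathbf P=L_{z_1}\circ\dots\circ L_{z_r}$ is free over $\F[z_1,\dots,z_r]$ and specializes to $P$ at $z=0$.

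In a shuffle of $r$ words of $L(c)$ equal to $c(\mu)$, each copy lies within one block $c(\mu_j)$, since $C\cap-C=\Z\delta$. So the graded shuffle formula gives
\begin{equation}\label{gdim}
\dim_vP[c(\mu)]=\frac{r!}{\mu_1!\cdots\mu_s!}\prod_j([\mu_j]_v!)^e .
\end{equation}

We recall the following from \cite[\S1]{KKK}. The intertwiners define homomorphisms $L_z\circ L_{z'}\to L_{z'}\circ L_z$ of degree $2e$ which satisfy the Yang--Baxter equation. On $L(c)\otimes L(c)$, their coefficients lie in $\F[z-z']$. The composite of two opposite ones is a non-zero multiple of $(z-z')^{2e}$.

By (\ref{gdim}), the word space $cc$ of $L(c)\circ L(c)$ lies in degree $0$. So these homomorphisms are divisible by $(z-z')^e$. Divide, rescale and exchange the two variables. We obtain an action of $\Sy_r$ on $\mathbf P$ by $R$-linear maps of degree $0$, which permutes the $z_j$. It descends to $P$.

\emph{Step 3: permutation modules.} Let $f_\mu\in R$ be the product of primitive nil-Hecke idempotents, one for each run $c_i^{\mu_j}$ of $c(\mu)$. The coefficients of $\gamma(L)$ are the numbers $\dim f_\mu L$. By (\ref{gdim}), $f_\mu P$ lies in a single degree and has dimension $|\Sy_r/\Sy_\mu|$. We identify it with the lowest degree part of $f_\mu\mathbf P$.

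For $\mu=(b)$, this space is a line $\F v_b$, on which $\Sy_b$ acts by a linear character $\chi_b$. Put $v_\mu=v_{\mu_1}\otimes\dots\otimes v_{\mu_s}$. A symmetric polynomial in the dots of the run $c_1^{\mu_j}$ acts on $v_\mu\in\mathbf P$ as the same polynomial in the variables $z$ of the $j$th block. Hence the vectors $wv_\mu$, for $w\in\Sy_r/\Sy_\mu$, are eigenvectors with distinct eigenvalues. They therefore form a basis, and
$$f_\mu P\cong\operatorname{Ind}_{\Sy_\mu}^{\Sy_r}(\chi_{\mu_1}\otimes\dots\otimes\chi_{\mu_s}).$$

Suppose $r=b+b'$. The only subwords of $c(r)$ of contents $b\delta$ and $b'\delta$ are $c(b)$ and $c(b')$. As $P=L(c)^{\circ b}\circ L(c)^{\circ b'}$, it follows that $f_{(r)}Rf_{(b,b')}$ acts non-trivially on $P$. The module $P$ is self-dual up to a shift \cite{LV}, so $f_{(b,b')}Rf_{(r)}$ also acts non-trivially. We get non-zero $\Sy_r$-maps in both directions between $f_{(r)}P$ and $f_{(b,b')}P$.

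Consequently $\chi_r$ restricts to $\chi_b\otimes\chi_{b'}$. So the $\chi_b$ are all trivial or all equal to the sign, and after a twist we may assume that they are trivial. The two maps are then non-zero multiples of the standard maps between permutation modules. Placing them in one block of an arbitrary $\mu$ gives all the standard maps which split a part or merge two adjacent parts.

With the projections onto the summands, these maps generate the Schur algebra $\End_{\Sy_r}(\bigoplus_\mu\F[\Sy_r/\Sy_\mu])$. Indeed, the divided powers of the Chevalley generators are composites of them \cite{DG}. Put $f=\sum f_\mu$. The algebra $fRf$ commutes with $\Sy_r$, so its image in $\End(fP)$ is this Schur algebra, and $fP$ is its tensor space.

Every $F_\lambda$ with $\lambda\vdash r$ is a factor of the tensor space. So $P$ has a factor $L_S(\lambda)$ with the stated character. By Step 1, there are no other modules in $\cA_r$.
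\end{proof}

\begin{cor}\label{rect}
\emph{(i)} $L_S(\kappa)$ occurs in $L_S(\lambda)$ if and only if $F_\kappa$ is a factor of the functor $V\mapsto F_\lambda(V\oplus W)$ for some $W$.

\emph{(ii)} $L_S(\lambda)^\#=L_{S'}(\lambda)$.

\emph{(iii)} $Z(a1_S[et])=L_S((a^{kt}))$, and $c(a)^{kt}$ is a word of this module.
\end{cor}
\begin{proof}
Restrict $L_S(\lambda)$ to $H_{er'}\otimes H_{er''}$ and take the summand of content $(r'\delta,r''\delta)$. Its factors lie in $\cA_{r'}\times\cA_{r''}$. Its image under $\gamma\otimes\gamma$ is the part of bidegree $(r',r'')$ of the character of $F_\lambda(V\oplus W)$. This gives (i). Part (ii) follows from the definitions.

By (Z1) and (\ref{homog}), $Z(a1_S[et])$ is a factor of $L(c^{kt})^{\times a}$. So it is some $L_S(\lambda)$. No word of this product has $a+1$ consecutive equal letters, so $\lambda_1\leq a$. Since $g(c(a)^{kt})=a1_S[et]$, the module has the word $c(a)^{kt}$. Hence $\lambda\trianglerighteq(a^{kt})$, and (iii) follows.
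\end{proof}

\subsection{Two families of inductive systems}

For $i\in I$, put
$$\mathfrak a_i(n)=[i;n+1]+\sum_{j\neq i}[j;n].$$

\begin{df}
For $a\geq1$, let $\Phi(S,a)$ be the set of simple modules which occur in some $Z(a1_S[n])$, $n\geq1$. For $e=2$, let $\Sigma_i$ be the set of simple modules which occur in some $Z(\mathfrak a_i(n))$, $n\geq1$.
\end{df}

By Lemma \ref{columns}(i) and (Z3), each module in either sequence occurs in the next. So these sets satisfy the branching condition of an inductive system, and any infinite subsequence generates them. By Corollary \ref{rect},
\begin{equation}\label{twist}
\Phi(S,a)^\#=\Phi(S',a).
\end{equation}

\begin{prp}\label{inclusions}
\emph{(i)} $\Phi(S,a)$ is an inductive system for $H_\infty^\Lambda$ if and only if $a\leq\Lambda_i$ for all sources $i$ of $S$.

\emph{(ii)} If $\Phi(T,b)\subset\Phi(S,a)$, then $T=S$ and $b\leq a$.

\emph{(iii)} There is $b<a$ with $\Phi(S,b)\subset\Phi(S,a)$ if and only if $a\notin\cD$.
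\end{prp}
\begin{proof}
(i) A word of $L(c^{kt})^{\times a}$ begins with a source, repeated at most $a$ times. The word $c(a)^{kt}$ attains this bound for any chosen source. Now apply (H2).

(ii) By (Z2) and (\ref{twist}), we have $b1_T\leq a1_S$ and $b1_{T'}\leq a1_{S'}$.

(iii) We use Corollary \ref{rect}. If $p=0$ and $a>1$, the Littlewood--Richardson rule shows that $F_{(1^n)}(V)$ is a factor of $F_{(a^n)}(V\oplus W)$. Suppose $p>0$ and $a\notin\cD$. Write $a=b+b'$, where $b,b'>0$ have no non-zero $p$-adic digit in the same position. By Steinberg's theorem, $F_{(a^n)}=F_{(b^n)}\otimes F_{(b'^n)}$. So $F_{(b^n)}(V)$ is a factor of $F_{(a^n)}(V\oplus W)$.

Conversely, let $a=dp^r$ with $0<d<p$. Suppose that $F_{(b^m)}(V)$ is a factor of $F_{(a^n)}(V\oplus W)$, where $0<b<a$ and $m\geq p$. As $F_{(a^n)}$ is the $r$th Frobenius twist of $F_{(d^n)}$, we may assume $r=0$.

The highest weights of all $GL(V)\times GL(W)$-factors then have parts at most $d<p$, so they are $p$-restricted. Apply the Schur functor and twist by the sign. We find that the simple module $D^{(m^b)}$ of the symmetric group occurs in $D^{(n^d)}$. However, the set of the $D^\kappa$ with at most $d$ rows and $\kappa_1-\kappa_d\leq p-d$ is closed under restriction \cite{Kl}. It contains $D^{(n^d)}$ and not $D^{(m^b)}$, a contradiction.
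\end{proof}

\begin{prp}\label{spin}
Let $e=2$. Then $\Sigma_i$ is an inductive system for $H_\infty^\Lambda$ if and only if $\Lambda_i>0$. It contains $\Phi(\{i\},1)$ if and only if $p=0$.
\end{prp}
\begin{proof}
Put $j=i+1$. Consider the level one Specht module of shape $(n+1,n)$ with $X_1=q^i$. By (\ref{JT}), its class is
$$[M(\mathfrak a_i(n))]-[M([j;n+2]+[i;n-1])].$$
So $Z(\mathfrak a_i(n))$ is one of its factors, and the first assertion follows.

If $p=0$, this Specht module is simple by \cite{JM}, because the hook lengths in each column have the same parity. So $[i;n+1]$ occurs in $Z(\mathfrak a_i(n))$, and $\Phi(\{i\},1)\subset\Sigma_i$.

Let $p>0$. By (H2), removing the first letter from the words of $Z(\mathfrak a_i(2t))$ gives the character of a simple module $L_t$. It is a factor of $[j;2t]\times[j;2t]$. Since $g(i\,(jjii)^t)=\mathfrak a_i(2t)$, it has the word $(jjii)^t$. As in Corollary \ref{rect}(iii), $L_t=L_{\{j\}}((2^t))$.

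If $\Sigma_i$ contained all the $[i;n+1]$, then each $[j;n]$ would occur in some $L_t$. So $\Phi(\{j\},1)\subset\Phi(\{j\},2)$. This contradicts Proposition \ref{inclusions}(iii), since $2\in\cD$ for every $p>0$.
\end{proof}

\subsection{Principal result}

From now on we write $\m\in\Phi$ for $Z(\m)\in\Phi$. For $\nu\in\N^I$, put $\bar\nu=\nu-(\min_i\nu_i)\delta$.

\begin{lmm}\label{dichotomy}
Let $\Phi$ be an inductive system for $H_\infty^\Lambda$.

\emph{(i)} If some $\m\in\Phi$ has $n$ columns with $\overline{\nu^j(\m)}=\nu\neq0$, then $\nu[n]\in\Phi$.

\emph{(ii)} At least one of the following holds.
\begin{enumerate}
\item[\emph{(A)}] There is $\nu\neq0$, with a zero coordinate, such that $\nu[n]\in\Phi$ for all $n$.
\item[\emph{(B)}] There is $i\in I$ such that $\mathfrak a_i(n)\in\Phi$ for all $n$.
\end{enumerate}
\end{lmm}
\begin{proof}
(i) Let $J$ index these columns. They differ by multiples of $\delta$, so $(\m_J)_\ap=\nu[n]$. Apply Lemma \ref{columns}(i), Proposition \ref{periods} and (Z3).

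(ii) By (i), each non-zero $\nu=\overline{\nu^j(\m)}$ with $\m\in\Phi$ is the content of a simple module of $H^\Lambda_{|\nu|}$. By (H3), it is the content of a multipartition in which some residue is missing. Hence $|\nu|\leq|\Lambda|(e-1)^2$, and the $\overline{\nu^j(\m)}$ take finitely many values on $\Phi$.

The vector $\nu^j(\m)-\nu^{j+1}(\m)$ counts the segments of length $j$. It has a zero coordinate, so it is determined by its class modulo $\delta$. Thus the number of segments of each length is bounded on $\Phi$. As $\Phi$ is infinite, the number of columns is unbounded. So there is $\nu$ such that the number of columns with $\overline{\nu^j(\m)}=\nu$ is unbounded on $\Phi$.

If $\nu\neq0$, we get (A). Suppose $\nu=0$, and take $\m\in\Phi$ with $n$ columns which are multiples of $\delta$. None of them is the last column, since $\m$ is aperiodic. Pass to $\m^-$ as in Lemma \ref{columns}(ii), and keep only these $n$ columns and the last one. The aperiodic part of the result is some $\mathfrak a_i(n)$, which lies in $\Phi$ by Proposition \ref{periods} and (Z3). One value of $i$ appears for infinitely many $n$, and hence for all $n$.
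\end{proof}

\begin{prp}\label{candidates}
A minimal inductive system is some $\Phi(S,a)$, or, if $e=2$, some $\Sigma_i$.
\end{prp}
\begin{proof}
A minimal system $\Psi$ is generated by a sequence as in (A) or (B). By (Z2), the vectors $\nu(\m)$ with $\m\in\Psi$ have a greatest element $\nu(\Psi)$. It equals $\nu$ in case (A) and $\delta$ in case (B).

A column of $\m\in\Psi$ different from $\nu(\Psi)$ is smaller than $\nu(\Psi)$, so it has a zero coordinate. The number of such columns is bounded on $\Psi$. Otherwise, by Lemma \ref{dichotomy}(i), $\Psi$ would be generated by a sequence $\nu'[n]$ with $\nu'<\nu(\Psi)$. Hence there is a constant $B$ such that
\begin{equation}\label{upper}
\text{each }\m\in\Psi\text{ has at most }\frac{|\m|}{|\nu(\Psi)|}+B\text{ columns.}
\end{equation}

Now let $\Phi$ be minimal. Then $\Phi^\#$ is a minimal system for the algebra with inverse parameters. Put $\nu^\#=\nu(\Phi^\#)$, and define $\m^\#$ by $Z(\m)^\#=Z(\m^\#)$.

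Suppose that an aperiodic $\m$ contains $1_S[n]$, where $e$ divides $n$ and $|S|=k$. By (Z1) and (\ref{homog}), $Z(\m^\#)$ is a factor of a product in which one term is $L((-c)^{kn/e})$. The multisegment of this term has $e-k$ segments and size $kn$. By Proposition \ref{simples}(i),
\begin{equation}\label{lower}
\m^\#\text{ has at least }\frac{kn}{e-k}\text{ columns.}
\end{equation}

\emph{Case (A).} Let $S$ be the support of $\nu$ and $k=|S|$. Apply (\ref{lower}) to $\m=\nu[n]$ and (\ref{upper}) to $\Psi=\Phi^\#$. Letting $n$ grow gives
$$|\nu^\#|\leq\frac{e-k}{k}\,|\nu| .$$
The content $\beta$ of any multisegment $\m$ satisfies $\beta_l-\beta_{l-1}\leq\nu(\m)_l$. The content of $\nu[n]$ satisfies $\beta_l-\beta_{l-1}=\nu_l-\nu_{l-n}$, and the twist replaces $\beta_l$ by $\beta_{-l}$. Therefore $\nu^\#_l\geq\nu_{1-l-n}-\nu_{1-l}$ for all $n$. With $a=\max_i\nu_i$, we get $\nu^\#_l\geq a-\nu_{1-l}$, and so
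$$|\nu^\#|\geq ea-|\nu| .$$
The two inequalities give $ka\leq|\nu|$. Hence $\nu=a1_S$ and $\Phi=\Phi(S,a)$.

\emph{Case (B).} If $e=2$, then $\Phi=\Sigma_i$. Let $e\geq3$. The multisegment $\mathfrak a_i(n)$ has size $en+1$ and contains $1_S[n]$ with $k=e-1$. So (\ref{upper}) and (\ref{lower}) give $|\nu^\#|\leq e/(e-1)<2$. Then $\Phi^\#=\Phi(\{j\},1)$ for some $j$. By (\ref{twist}), $\nu(\Phi)=1_{\{j\}'}\neq\delta$, a contradiction.
\end{proof}

\begin{thm}\label{main}
The maximal two-sided ideals of $H_\infty^\Lambda$ are the ideals $J(\Phi)$, where $\Phi$ runs over the following pairwise distinct inductive systems:
\begin{enumerate}
\item[\emph{(i)}] $\Phi(S,a)$, where $\emptyset\neq S\subsetneq I$, $a\in\cD$, and $a\leq\Lambda_i$ for all sources $i$ of $S$;
\item[\emph{(ii)}] $\Sigma_i$ with $\Lambda_i>0$, if $e=2$ and $p>0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Propositions \ref{candidates}, \ref{inclusions} and \ref{spin}, every minimal system is in the list.

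Conversely, let $a\in\cD$ and consider a minimal subsystem of $\Phi(S,a)$. It is not a $\Sigma_i$, by (Z2), since $\delta\not\leq a1_S$. So it is some $\Phi(T,b)$, and Proposition \ref{inclusions} gives $(T,b)=(S,a)$.

Next, let $e=2$ and $p>0$. The system $\Sigma_i$ is a system for $\Lambda=1_{\{i\}}$. So a minimal subsystem is $\Sigma_i$ or $\Phi(\{i\},1)$, and Proposition \ref{spin} excludes the latter.

Finally, the systems are distinguished by the vector $\nu(\Phi)$, except for $\Sigma_0$ and $\Sigma_1$. These differ in degree $1$.
\end{proof}

For $\emptyset\neq T\subset I$, let $g_1,\dots,g_t$ be the gaps between cyclically consecutive elements of $T$, so that $\sum g_j=e$. Put
$$N(T)=(g_1+1)\cdots(g_t+1)-2,\qquad N(\emptyset)=0 .$$
Let $\varepsilon=1$ if $e=2$ and $p>0$, and let $\varepsilon=0$ otherwise.

\begin{cor}\label{count}
The number of maximal ideals of $H_\infty^\Lambda$ is
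$$\sum_{a\in\cD}N(\{i\mid\Lambda_i\geq a\})+\varepsilon\,|\{i\mid\Lambda_i>0\}| .$$
If $p=0$, every simple quotient of $H_\infty^\Lambda$ is a union of finite-dimensional semisimple algebras.
\end{cor}
\begin{proof}
Cut $I$ into arcs of sizes $g_1,\dots,g_t$, each ending at an element of $T$. The sources of $S$ lie in $T$ if and only if $S$ meets each arc in a final interval. Excluding $\emptyset$ and $I$ leaves $N(T)$ subsets.

If $p=0$, the minimal systems are the $\Phi(S,1)$, which are generated by the $L(c^r)$. The restriction of a homogeneous module is a direct sum of homogeneous modules, and the restriction of a segment is a segment. So the second assertion follows from (\ref{ideal}).
\end{proof}

\begin{exa}
Let $\Lambda=\ell\,1_{\{0\}}$. There are $(e-1)\,|\cD\cap\{1,\dots,\ell\}|+\varepsilon$ maximal ideals. For $\ell=9$ and $e=5$, this number is $4$ if $p=0$, it is $16$ if $p=2$, it is $20$ if $p=3$, and it is $36$ if $p\geq11$.
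\end{exa}

\section{Hecke algebras of types $A$ and $B$}

We first allow arbitrary parameters $Q_1,\dots,Q_\ell\in\F^\times$. A simple module is an induction product, in any order, of simple modules each having the eigenvalues of the $X_r$ in one coset of $q^\Z$ \cite{DM}. Each of these factors occurs in it. There are finitely many cosets, so a minimal inductive system is generated by modules belonging to one coset. Rescaling the $X_r$ brings us back to Theorem \ref{main}.

Hence \emph{the set of maximal ideals is the disjoint union, over the cosets of $q^\Z$ which contain a parameter, of the sets described in Theorem \ref{main}.}

In level one, we obtain the Hecke algebra of type $A$. The next statement recovers the results of \cite{Co} on Hecke algebras and settles the case $q=-1$ in odd characteristic.

\begin{prp}
The infinite Hecke algebra of type $A$ has $e-1+\varepsilon$ maximal ideals. In particular, for $q=-1$, it has one maximal ideal in characteristic $0$ and two in every odd characteristic.
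\end{prp}

The Hecke algebra of type $B$ with relation $(T_0-Q)(T_0+1)=0$, $Q\neq0$, is the Ariki--Koike algebra with parameters $Q$ and $-1$. Corollary \ref{count} gives the following.

\begin{prp}
The number of maximal ideals of the infinite Hecke algebra of type $B$ is
$$\begin{cases}
2(e-1)+2\varepsilon&\text{if }-Q\notin q^\Z,\\
s(e-s)+e-1+2\varepsilon&\text{if }-Q=q^s\text{ with }0<s<e,\\
e-1&\text{if }Q=-1\text{ and }p=0,\\
2(e-1)+\varepsilon&\text{if }Q=-1\text{ and }p>0.
\end{cases}$$
\end{prp}

For equal parameters $Q=q$, this number is $2(e-1)$ if $e$ is odd, and $e^2/4+e-2$ if $e\geq4$ is even. For $e=2$, it is $1$ in characteristic $0$ and $3$ in odd characteristic.

\end{document}
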